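\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\RD}{\mathrm{RapDec}(R)}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of the Hickman--Rogers estimates]{A short proof of the Hickman--Rogers\\ restriction estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $k$-broad estimates of Hickman and Rogers for the paraboloid, with their full range of exponents. Polynomial partitioning is applied to a finite set of points rather than to the function, and algebraic varieties are replaced by level sets of polynomials. The recursive algorithms of the original argument become a single induction, in which tangency is decided by Lagrange interpolation. Transverse equidistribution and the polynomial Wolff axioms are proved along the way.
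\end{abstract}

\maketitle

\section{Introduction}

Write $\widehat f(\xi):=\int_{\R^n}f(x)e^{-i x\cdot\xi}\,\ud x$ for the Fourier transform and $\sigma$ for surface measure on the part of the paraboloid above the unit ball of $\R^{n-1}$. The restriction problem asks when
\begin{equation}\label{restriction}\tag{$\mathrm R_p$}
\|\widehat f\,\|_{L^{p'}(\ud\sigma)}\le C_{n,p}\|f\|_{L^{p'}(\R^n)},
\end{equation}
where $p'$ is the exponent dual to $p$. Stein \cite{Stein} conjectured that the answer is $p>\frac{2n}{n-1}$.

In high dimensions, partial results can be ranked by the coefficient $\lambda$ in a range
\begin{equation}\label{range}
p>2+\lambda n^{-1}+O(n^{-2}),
\end{equation}
the conjectured value being $2$. Tomas \cite{Tomas} reached $\lambda=4$, Bourgain and Guth \cite{BG} reached $3$, and Guth \cite{Guth18} reached $8/3$ by polynomial partitioning. Hickman and Rogers \cite{HR} brought in the polynomial Wolff axioms of Katz and Rogers \cite{KR} and obtained the following.

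\begin{theorem}[Hickman--Rogers]\label{asymptotic}
The estimate \eqref{restriction} is valid in the range \eqref{range} for $\lambda=4/(5-2\sqrt3)$.
\end{theorem}

This is a corollary of their main result, a family of $k$-broad estimates stated below as Theorem~\ref{main}. Their proof consists of two nested recursive algorithms. These rest in turn on several parts of \cite{Guth18}: partitioning on transverse complete intersections, a continuum B\'ezout lemma, random translates of varieties and transverse equidistribution.

The purpose of this article is to prove Theorem~\ref{main} directly. Beyond elementary analysis, we use only the partitioning theorem of Guth and Katz \cite{GK} and three textbook facts about semialgebraic sets. No result of \cite{Guth16,Guth18,HR,KR} is assumed in that proof. Theorem~\ref{asymptotic} then follows from the same standard reductions as in \cite{HR}.

The exponents are not new, and better ones are known. Hickman and Zahl \cite{HZ} and Guo, Wang and Zhang \cite{GWZ} improved them by adding further geometry to the algorithms of \cite{HR}. Wang and Wu \cite{WW} reached $\lambda=28/11$ using refined decoupling and two-ends incidence estimates, and X.~Wang \cite{XW1} used their method to prove $k$-broad estimates for $k\le (n+2)/2$. In high dimensions, neither of these last two results covers Theorem~\ref{main} for $k$ close to $n$. Finally, a recent preprint of OpenAI \cite{OAI} (see also \cite{XW2}) gives a proof of the local smoothing conjecture in all dimensions. This implies Stein's conjecture, and so all of the above, but it is a far deeper theorem.

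The plan is as follows.
\begin{itemize}
\item Section~\ref{reduction} states the main theorem and derives Theorem~\ref{asymptotic} from it.
\item Section~\ref{notation} fixes the notation. Section~\ref{overview} proves the polynomial Wolff axioms, outlines the argument and describes what it owes to earlier work.
\item Section~\ref{broad} reduces the main theorem to a linear estimate on finite sets.
\item Sections~\ref{partitioning}--\ref{tangential} contain the lemmas on partitions, wave packets and tangency.
\item The induction is carried out in Section~\ref{proof}, and Section~\ref{remarks} collects some remarks.
\end{itemize}

\section{Reduction to $k$-broad estimates}\label{reduction}

For integrable $f$ on $\R^{n-1}$, define the extension operator by
\[
Ef(y,t):=\int_{\R^{n-1}} f(\xi)\,e^{i(y\cdot\xi+t|\xi|^2)}\,\ud\xi .
\]
Consider the local estimate, for $f$ supported in the unit ball $B^{n-1}$ and balls $B_R\subset\R^n$ of radius $R\ge1$,
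\begin{equation}\label{local}\tag{$\mathrm R^*_p$}
\|Ef\|_{L^p(B_R)}\le C_{n,p,\eps}R^\eps\|f\|_\infty\qquad\text{for all }\eps>0.
\end{equation}
By $\eps$-removal \cite{Tao} and factorisation \cite{Bourgain,Carbery}, if \eqref{local} holds for one exponent, then \eqref{restriction} holds for all larger exponents.

The $k$-broad norm $\|Ef\|_{\BL^p_{k,A}(B_R)}$ is a weaker substitute for the left-hand side of \eqref{local}. It depends on a further parameter $K$ and is defined in Section~\ref{broad}. The theorem to be proved is \cite[Theorem 2.1]{HR}.

\begin{theorem}[Hickman--Rogers]\label{main}
Let $2\le k\le n-1$ and
\[
p\ge p_n(k):=2+\frac{8(2n-1)}{n(5n+2k-9)+k(k-3)+4}.
\]
For every $\eps>0$ there is an integer $A=A(n,p,\eps)$ such that
\begin{equation}\label{BL}\tag{$\BL^p_k$}
\|Ef\|_{\BL^p_{k,A}(B_R)}\le C_{n,p,\eps,K}R^\eps\|f\|_\infty
\end{equation}
for all $K,R\ge1$ and all bounded $f$ supported in $B^{n-1}$.
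\end{theorem}

The passage to linear estimates is the following known result, which plays no part in the proof of Theorem~\ref{main}.

\begin{proposition}[{\cite{BG}, \cite[Proposition 9.1]{Guth18}}]\label{BGprop}
Suppose that
\[
2+\frac4{2n-k}\le p\le2+\frac2{k-2}
\]
and that \eqref{BL} holds in the sense of Theorem~\ref{main}. Then \eqref{local} holds.
\end{proposition}

To obtain Theorem~\ref{asymptotic}, let $\nu:=2\sqrt3-3$ and $k:=\lfloor\nu n\rfloor$. Since $5+2\nu+\nu^2=4(2-\nu)$, both $p_n(k)$ and $2+\frac4{2n-k}$ are of the form $2+\lambda n^{-1}+O(n^{-2})$ with $\lambda=4/(2-\nu)=4/(5-2\sqrt3)$. Let $p$ be the larger of the two. As $\lambda<2/\nu$, Proposition~\ref{BGprop} applies for all large $n$. The finitely many other dimensions are covered by Tomas's theorem, on enlarging the $O(n^{-2})$ term.

\section{Notational conventions}\label{notation}

Points of $\R^n$ are written $x=(y,t)$, and $t$ is called the \emph{time} of $x$. We put $v(\xi):=(-2\xi,1)$ and $G(\xi):=v(\xi)/|v(\xi)|$. Balls are closed, and an \emph{$r$-cube} is a translate of $[-r,r]^n$. We write $DP$ for a Jacobian matrix, $\|DP\|$ for its operator norm and $\pi_V$ for orthogonal projection onto $V$.

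Fix $0<\eps<1$. All polynomials will have degree at most $d$, where $d=d(n,\eps)$ is chosen in Section~\ref{proof}. Implicit constants may depend on $n$, $p$ and $\eps$, and so on $d$. Dependence on $K$ is always indicated. An exponent written $O(1)$ depends only on $n$, and $C_0=C_0(n)$ is a constant much larger than all such exponents. A term $\RD$ is $O_N(R^{-N})$ for every $N$.

For $k\le m\le n$ define recursively
\begin{equation}\label{parameters}
\Lambda_{k-1}:=R^{\eps/C_0},\qquad H_m:=\Lambda_{m-1}^{1/(d+1)},\qquad \Lambda_m:=H_m^{\eps/C_0},
\end{equation}
and put $L:=\Lambda_n$. These are fixed positive powers of $R$, the smallest being $L$ and the largest $\Lambda_{k-1}$. From Section~\ref{packets} on, $R$ is sufficiently large depending on $n$, $\eps$ and $K$, and all scales $r$ lie in $[R^{\eps/2},R]$.

We often use the equivalence of norms on the space of polynomials of degree at most $d$. In particular, if a polynomial is bounded by $1$ on a unit ball or unit cylinder, then its gradient is $O(1)$ there. We refer to this fact and its affine images as \emph{Markov's inequality}.

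\section{Overview}\label{overview}

\subsection{The polynomial Wolff axioms}
A semialgebraic set has \emph{bounded complexity} if it is described by boundedly many polynomial equations and inequalities of bounded degree. The complexity of a map is that of its graph. We need three facts, in which all bounds depend only on the dimensions and on the complexity of the data; see \cite[Chapters 2, 3, 6 and 7]{vdD}.
\begin{enumerate}
\item[(S1)] A set defined from semialgebraic sets using quantifiers is semialgebraic of bounded complexity. A semialgebraic set contains the graph of a semialgebraic map of bounded complexity defined on any given coordinate projection of the set.
\item[(S2)] A semialgebraic map is $C^1$ on an open subset of its domain which has full measure and is semialgebraic of bounded complexity.
\item[(S3)] A semialgebraic set has boundedly many connected components.
\end{enumerate}
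Let $\Phi\colon U\to\R^l$ be a $C^1$ semialgebraic map of bounded complexity on an open set $U\subseteq\R^l$. A point at which $\det D\Phi\neq0$ is isolated in its fibre, so by (S3) each fibre contains $O(1)$ such points. The area formula therefore gives
\begin{equation}\label{area}
\int_U|\det D\Phi|\lesssim|\Phi(U)|.
\end{equation}

The next lemma is the form of the polynomial Wolff axioms that we need. The Jacobian argument is due to Katz and Rogers \cite{KR}. That their appeal to the Yomdin--Gromov lemma can be avoided was observed by Binyamini and Salant \cite{BS}.

\begin{lemma}\label{wolff}
Let $S\subset\R^n$ be semialgebraic of bounded complexity and let $\ell>0$. Let $\Xi$ be the set of $\xi\in\R^{n-1}$ for which $S$ contains a segment $\{x+sv(\xi):0\le s\le\ell\}$. Then $|\Xi|\lesssim\ell^{-n}|S|$.
\end{lemma}

\begin{proof}
By (S1) and (S2), we can choose $x=x(\xi)$ to be semialgebraic of bounded complexity and $C^1$ on an open set $\Xi^\circ\subseteq\Xi$ of full measure. The map $\Phi(\xi,s):=x(\xi)+sv(\xi)$ sends $\Xi^\circ\times(0,\ell)$ into $S$. For fixed $\xi$, its Jacobian determinant is a polynomial in $s$ of degree $n-1$ with leading coefficient $(-2)^{n-1}$. Hence $\int_0^\ell|\det D\Phi|\,\ud s\gtrsim\ell^n$. Integrate in $\xi$ and use \eqref{area}.
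\end{proof}

\subsection{An outline of the proof}
Given a finite set $X$, we attach a few $(k-1)$-dimensional subspaces to each of its points. We then prove a linear $\ell^2$ estimate for $Ef$ on those points whose subspaces avoid the directions of $f$.

At a typical stage, $X$ lies near a level set of a polynomial map $P\colon\R^n\to\R^{n-m}$ which is non-degenerate on $X$, and $P$ is almost constant on each wave packet. We partition $X$ by a polynomial in $m$ of the variables. The cells are handled by induction on $\#X$. Near the zero set, we replace the partitioning polynomial by a derivative $q$ whose gradient is large. A tube can then meet this part of $X$ in one of two ways.
\begin{itemize}
\item It does so at $d+1$ well-separated times. By Lagrange interpolation, $q$ is small on the whole tube. We adjoin $q$ to $P$ and induct on $m$.
\item It does so only during $d$ short intervals of time. We then induct on the scale, cutting $X$ into thinner level sets of $P$.
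\end{itemize}
When $m=k-1$, the kernel of $DP(x)$ is one of the subspaces attached to $x$.

\subsection{Relation to earlier arguments}
The division into cellular, tangential and transverse contributions is Guth's \cite{Guth16,Guth18}. So are the descent in dimension, the partitioning in $m$ variables and the principle of transverse equidistribution. The use of bounded degree goes back to Solymosi and Tao \cite{ST}. The exponents, and the idea of applying the polynomial Wolff axioms in every dimension together with a local form of equidistribution, are those of Hickman and Rogers \cite{HR}. Estimating $Ef$ in $L^2$ on a given union of unit balls is a familiar point of view; see, for instance, \cite{DZ,Wu}. Passing to a derivative of a polynomial is a standard device for sublevel sets; compare also \cite{Zahl}.

What is new, to our knowledge, is the formulation of the induction, and it removes most of the machinery. Since the subspaces depend only on $X$, no broad norm enters the induction. Since tangency is a bound on $DP$ along a tube, it passes to smaller scales unchanged, and no variety has to be made smooth or translated at random. The continuum B\'ezout lemma is replaced by Lagrange interpolation. Finally, the optimisation over many scales in \cite{HR} is replaced by the two identities \eqref{cellid} and \eqref{tangid}.

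\section{Broad norms}\label{broad}

We recall Guth's definition \cite{Guth18}. Cover $B^{n-1}$ by boundedly overlapping balls $\tau$ of radius $K^{-1}$, and write $f=\sum_\tau f_\tau$ using a subordinate partition of unity. Cover $B_R$ by boundedly overlapping balls $B$ of radius $K^2$ centred in $B_R$. Put
\[
\mu(B):=\min_{V_1,\dots,V_A}\ \max\Big\{\|Ef_\tau\|_{L^p(B)}^p:\angle(G(\tau),V_a)>K^{-1}\text{ for }1\le a\le A\Big\}.
\]
Here the $V_a$ range over $(k-1)$-dimensional subspaces of $\R^n$, the angle between two sets is the infimum of the angles between their non-zero vectors, and $\max\emptyset=0$. Then
\[
\|Ef\|^p_{\BL^p_{k,A}(B_R)}:=\sum_B\frac{|B\cap B_R|}{|B|}\,\mu(B).
\]

Suppose that a family $\cV_x$ of $(k-1)$-dimensional subspaces is attached to each point $x$ of a set $X$. For $\Omega\subseteq B^{n-1}$, write
\[
X_\Omega:=\big\{x\in X:\angle(G(\Omega),V)>K^{-1}\text{ for all }V\in\cV_x\big\}.
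\]
We will prove the following linear statement.

\begin{theorem}\label{linear}
Let $2\le k\le n-1$ and $\eps>0$. There is an integer $A=A(n,\eps)$ with the following property. For all $K,R\ge1$ and every $1$-separated set $X\subset B_R$, there are families $\cV_x$ with $\#\cV_x\le A$ such that
\[
\sum_{x\in X_\Omega}|Ef(x)|^2\lesssim_K R^\eps(\#X)^{1-2/p_n(k)}\|f\|_\infty^2
\]
for every $\Omega\subseteq B^{n-1}$ and every bounded $f$ supported in $\Omega$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{linear} implies Theorem~\ref{main}]
Let $\|f\|_\infty=1$ and $p_0:=p_n(k)$. The balls $B$ split into $O(1)$ families with $1$-separated centres, and we treat one family. For a dyadic number $h$, let $X$ be the set of centres of the balls with $h<\mu(B)^{1/p}\le2h$, and let $\cV_x$ be given by Theorem~\ref{linear}.

The Fourier transform of $Ef_\tau$ is supported in a fixed ball, so $Ef_\tau=Ef_\tau*\eta$ for a fixed Schwartz function $\eta$. By Cauchy--Schwarz,
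\[
\|Ef_\tau\|^2_{L^p(B(x,K^2))}\lesssim_K\int_{\R^n}|Ef_\tau(x+z)|^2(1+|z|)^{-n-1}\,\ud z.
\]
For fixed $z$, the function $Ef_\tau(\,\cdot+z)$ is the extension of a function of modulus $|f_\tau|$. We use the members of $\cV_x$ as the subspaces in the definition of $\mu$, and apply Theorem~\ref{linear} with $\Omega=\tau\cap B^{n-1}$ for each $\tau$ and $z$. This gives
\[
h^2\#X\le\sum_\tau\sum_{x\in X_{\tau\cap B^{n-1}}}\|Ef_\tau\|^2_{L^p(B(x,K^2))}\lesssim_K R^\eps(\#X)^{1-2/p_0}.
\]
Thus $h^{p_0}\#X\lesssim_K R^{\eps p_0/2}$. Only values $h\lesssim_K1$ occur, so the same bound holds for $h^p\#X$. It remains to sum over the $O_K(\log 2R)$ values $h\ge R^{-n}$, since the other balls contribute $O(1)$ in total.
\end{proof}

\section{Polynomial partitioning}\label{partitioning}

\begin{theorem}[{Guth--Katz \cite[Theorem 4.1]{GK}}]\label{GKthm}
Let $Y\subset\R^m$ be finite, where $m\le n$, and let $d\ge1$. There is a non-zero polynomial $F$ of degree at most $d$ such that each component of $\{F\ne0\}$ contains at most $C_nd^{-m}\#Y$ points of $Y$. Here $C_n\ge1$ depends only on $n$.
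\end{theorem}

The following consequence is all the algebraic structure that we need.

\begin{lemma}\label{partition}
Let $X$ be a finite subset of an $r$-cube $Q$, let $2\le s\le r$, and let $I\subset\{1,\dots,n\}$ have $n-m$ elements. Then $X$ can be partitioned into \emph{cells} $O$ and $O(\log r)$ \emph{wall pieces} $W$ with the following properties.
\begin{enumerate}
\item[(i)] Each cell satisfies $\#O\le C_nd^{-m}\#X$.
\item[(ii)] The $s$-neighbourhood of any line meets at most $d+1$ cells.
\item[(iii)] For each wall piece $W$ there are an index $i\notin I$ and a polynomial $q$ of degree at most $d$, independent of the variables indexed by $I$, such that
\[
|\partial_iq(x)|\ge1\quad\text{and}\quad\sup_{B(x,3s)}|q|\lesssim s\qquad\text{for all }x\in W.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Move each point of $X$ by less than $1$ so that the projections onto the $m$ coordinates outside $I$ are distinct. Apply Theorem~\ref{GKthm} to these projections, and regard $F$ as a polynomial on $\R^n$. The \emph{wall} is the set of $x\in X$ such that $F$ has a zero in $B(x,s)$. For any other $x\in X$, the ball $B(x,s)$ lies in a single component of $\{F\neq0\}$, and we group these points into cells according to that component. This gives (i). It also gives (ii), because a line meets at most $d+1$ components.

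Let $x$ be in the wall, so that $F$ is not constant. Choose a multi-index $\beta\ne0$ which maximises $s^{|\beta|}|\partial^\beta F(x)|$. Since $F$ vanishes somewhere in $B(x,s)$, Taylor's formula shows that $|F(x)|$ is also at most a constant times this maximum. Write $\partial^\beta F=\partial_iq_0$, where $q_0$ is a partial derivative of $F$ of order $|\beta|-1$. Necessarily $i\notin I$. Then $s^{|\beta'|}|\partial^{\beta'}q_0(x)|\lesssim s|\partial_iq_0(x)|$ for every multi-index $\beta'$, and so
\[
\sup_{B(x,3s)}|q_0|\sim s|\partial_iq_0(x)|.
\]
Up to constants, the left-hand side lies between $r^{-d}\sup_Q|q_0|$ and $\sup_Q|q_0|$. Hence, for each of the $O(1)$ pairs $(q_0,i)$, the integer $l$ with $2^l\le|\partial_iq_0(x)|<2^{l+1}$ takes $O(\log r)$ values. Partition the wall according to $(q_0,i,l)$ and put $q:=2^{-l}q_0$.
\end{proof}

\section{Wave packet decompositions}\label{packets}

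Fix a real $\psi\in C_c^\infty([-1,1]^{n-1})$ with $\sum_{l\in\Z^{n-1}}\psi(\,\cdot-l)^2=(2\pi)^{1-n}$. Let $Q$ be an $r$-cube whose centre has time $t_Q$. To each pair $T=(a,\omega)\in r^{1/2}\Z^{n-1}\times r^{-1/2}\Z^{n-1}$ we associate the wave packet
\[
\varphi_T(\xi):=r^{(n-1)/4}\psi\big(r^{1/2}(\xi-\omega)\big)e^{-i(a\cdot\xi+t_Q|\xi|^2)}
\]
and the \emph{tube} of frequency $\omega_T:=\omega$, denoted by the same letter,
\[
T:=\big\{(y,t):|t-t_Q|\le r,\ |w_T(y,t)|\le Lr^{1/2}\big\},\quad w_T(y,t):=y-a+2(t-t_Q)\omega.
\]
Its axis has direction $v(\omega)$. We write $2T$ for the tube with the same axis and time interval and twice the radius.

By Parseval's identity for Fourier series,
\begin{equation}\label{parseval}
\sum_{T:\,\omega_T=\omega}|\langle f,\varphi_T\rangle|^2=(2\pi)^{n-1}\int|f(\xi)|^2\psi\big(r^{1/2}(\xi-\omega)\big)^2\,\ud\xi.
\end{equation}
Summing in $\omega$ shows that $f\mapsto(\langle f,\varphi_T\rangle)_T$ is an isometry from $L^2$ into $\ell^2$. Consequently $f=\sum_T\langle f,\varphi_T\rangle\varphi_T$, and for any sequence $c=(c_T)\in\ell^2$ the function $f_c:=\sum_Tc_T\varphi_T$ satisfies $\|f_c\|_2\le\|c\|_2$.

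Substituting $\xi=\omega+r^{-1/2}\zeta$ and integrating by parts gives
\begin{equation}\label{decay}
|E\varphi_T(x)|\lesssim_N r^{-(n-1)/4}\big(1+r^{-1/2}|w_T(x)|\big)^{-N}\qquad\text{for }|t-t_Q|\le r.
\end{equation}
The same bound holds for $E(\chi\varphi_T)$ if $\chi(\omega+r^{-1/2}\,\cdot\,)$ has bounded derivatives of all orders.

We say that $c$ \emph{lies over} $\Omega\subseteq B^{n-1}$ if $\dist(\omega_T,\Omega)\le4nr^{-1/2}$ whenever $c_T\ne0$. All our sequences will have this property, so their frequencies satisfy $|\omega_T|\le2$. Define
\[
u_c(x):=\sum_{T\ni x}c_TE\varphi_T(x),\qquad \|c\|_*^2:=r^{(n-1)/2}\max_\omega\sum_{T:\,\omega_T=\omega}|c_T|^2,
\]
and note that $\|c\|_2\lesssim\|c\|_*$. The value $u_c(x)$ depends only on the tubes through $x$. By \eqref{decay} and Cauchy--Schwarz,
\begin{equation}\label{truncate}
u_c(x)=Ef_c(x)+\RD\|c\|_2\qquad\text{for }x\in Q.
\end{equation}
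If $X\subset Q$ is $1$-separated, then
\begin{equation}\label{energy}
\sum_{x\in X}|u_c(x)|^2\lesssim r\|c\|_2^2.
\end{equation}
Indeed, $|Ef_c|^2\lesssim|Ef_c|^2*|\eta|$ for a fixed Schwartz function $\eta$. Summing over $X$ gives at most a constant times $\int|Ef_c|^2(1+|t-t_Q|/r)^{-2}$, and we apply Plancherel's theorem for each $t$.

\section{Tangential wave packets}\label{tangential}

In this section $k-1\le m\le n$, and we abbreviate $j:=n-m$ and $\Lambda:=\Lambda_m$.

\begin{definition}\label{patch}
An \emph{$m$-dimensional patch at scale $r$} is a quadruple $(Q,P,I,X)$. Here $Q$ is an $r$-cube, $P\colon\R^n\to\R^j$ is a polynomial map of degree at most $d$, the set $I\subset\{1,\dots,n\}$ has $j$ elements, and $X\subset Q$ is $1$-separated. We require that
\[
|P|\le\Lambda r^{1/2}\quad\text{and}\quad|J|\ge1\qquad\text{on }X,
\]
where $J$ is the $j\times j$ minor of $DP$ with columns in $I$. A tube $T$ associated to $Q$ is \emph{tangent} to the patch if
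\begin{equation}\label{tangent}
\|DP\|\le\Lambda\quad\text{and}\quad|DP\,v(\omega_T)|\le\Lambda^2r^{-1/2}\qquad\text{on }2T.
\end{equation}
A sequence $c$ is tangent if every $T$ with $c_T\neq0$ is tangent. When $m=n$, we put $J=1$ and all these conditions on $P$ are void.
\end{definition}

Let $T$ be tangent and let $x,\tilde x\in2T$ have times $t,\tilde t$. In the coordinates $(w_T,t)$, the set $2T$ is a cylinder and the time derivative is $v(\omega_T)\cdot\nabla$. Integrating \eqref{tangent}, and applying Markov's inequality to $DP$, we find
\begin{align}
|P(x)-P(\tilde x)|&\lesssim\Lambda^2r^{1/2},\label{slowP}\\
\|DP(x)-DP(\tilde x)\|&\lesssim\Lambda\big(r^{-1}|t-\tilde t|+r^{-1/2}|w_T(x)-w_T(\tilde x)|\big).\label{slowDP}
\end{align}
At a point of $X\cap2T$, the $j\le n-1$ singular values of $DP$ are at most $\Lambda$, and their product is at least $|J|\ge1$. Hence
\begin{equation}\label{singular}
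\text{the singular values of $DP(x)$ are at least $\Lambda^{2-n}$ for $x\in X\cap2T$.}
\end{equation}

\subsection{Vanishing in dimension $k-1$}

\begin{lemma}\label{vanish}
For a $(k-1)$-dimensional patch, put $\cV_x:=\{\ker DP(x)\}$. If $c$ is tangent and lies over $\Omega$, then $u_c=0$ on $X_\Omega$.
\end{lemma}

\begin{proof}
The kernel has dimension $k-1$ because $J(x)\ne0$. Suppose that $x\in X\cap T$ and $c_T\ne0$. By \eqref{tangent} and \eqref{singular}, the vector $v(\omega_T)$ is within $\Lambda^nr^{-1/2}$ of $\ker DP(x)$. Therefore $\angle(G(\Omega),\ker DP(x))\lesssim\Lambda^nr^{-1/2}\le R^{-\eps/8}$, and so $x\notin X_\Omega$.
\end{proof}

\subsection{Counting tangent directions}

\begin{lemma}\label{directions}
Suppose that $c$ is tangent to an $m$-dimensional patch and lies over $\Omega$, and that every $T$ with $c_T\neq0$ meets $X$. Then
\[
\|c\|_2^2\lesssim\Lambda^{O(1)}r^{-j/2}\|c\|_*^2.
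\]
\end{lemma}

\begin{proof}
Let $S$ be the set of points in the open double of $Q$ at which $|P|<C\Lambda^2r^{1/2}$ and $|J|>1/2$, where $C$ is a large constant. Applying \eqref{area} to $P$, with the variables outside $I$ held fixed, gives $|S|\lesssim(\Lambda^2r^{1/2})^jr^{n-j}$.

Put $\ell:=\Lambda^{-n}r$. Let $c_T\ne0$, $x\in X\cap T$ and $|\xi-\omega_T|<r^{-1/2}/2$. One of the two segments from $x$ to $x\pm\ell v(\xi)$ stays in the time interval of $T$. Along it, $w_T$ varies by at most $\Lambda^{-n}r^{1/2}$, so it lies in $2T$. By \eqref{slowDP}, the minor $J$ varies along it by $O(\Lambda^{j-n})=O(\Lambda^{-1})$. Together with \eqref{slowP}, this shows that the segment lies in $S$.

If $\Theta$ is the set of frequencies occurring in $c$, then Lemma~\ref{wolff} yields
\[
r^{-(n-1)/2}\#\Theta\lesssim\ell^{-n}|S|\lesssim\Lambda^{O(1)}r^{-j/2}.
\]
Since $\|c\|_2^2\le r^{-(n-1)/2}\#\Theta\,\|c\|_*^2$, the proof is complete.
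\end{proof}

\subsection{Change of scale and transverse equidistribution}
Let $m\ge k$ and $r\ge R^\eps$, and put $H:=H_m$ and $\rho:=r/H$. Let $(Q,P,I,X)$ be an $m$-dimensional patch at scale $r$ such that $X$ is contained in a $\rho$-cube $Q'\subset Q$. Partition $X$ into the sets
\[
X_b:=\big\{x\in X:P(x)-b\in[0,\rho^{1/2})^j\big\},\qquad b\in\rho^{1/2}\Z^j.
\]
Each $(Q',P-b,I,X_b)$ is an $m$-dimensional patch at scale $\rho$.

\begin{lemma}\label{scale}
Let $c$ be tangent to $(Q,P,I,X)$ and lie over $\Omega$. Then there are sequences $c^b$, tangent to $(Q',P-b,I,X_b)$ and lying over $\Omega$, such that
\begin{enumerate}
\item[(i)] $u_c=u_{c^b}+\RD\|c\|_2$ on $X_b$;
\item[(ii)] $\sum_b\|c^b\|_2^2\lesssim\Lambda^{O(1)}\|c\|_2^2$;
\item[(iii)] $\|c^b\|_2^2\lesssim\Lambda^{O(1)}H^{-j/2}\|c\|_2^2$ and $\|c^b\|_*^2\lesssim\Lambda^{O(1)}H^{-j/2}\|c\|_*^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
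Put $t':=t_{Q'}$ and $\psi_{\omega'}(\xi):=\psi(\rho^{1/2}(\xi-\omega'))$. For a tube $T'=(a',\omega')$ associated to $Q'$ and any $g\in L^2$,
\begin{equation}\label{sample}
\langle g,\varphi_{T'}\rangle=\rho^{(n-1)/4}E(g\psi_{\omega'})(a',t').
\end{equation}
Call $T$ a \emph{parent} of $T'$ if
\[
c_T\ne0,\qquad|\omega_T-\omega'|\le2n\rho^{-1/2},\qquad(a',t')\in T.
\]
If the second condition fails, then $\langle\varphi_T,\varphi_{T'}\rangle=0$. If the third fails, we apply \eqref{decay} with $\chi=\psi_{\omega'}$. Thus deleting any collection of non-parents from $c$ changes $c'_{T'}:=\langle f_c,\varphi_{T'}\rangle$ by at most $\RD\|c\|_2$.

The sequence $c'$ lies over $\Omega$, since $4nr^{-1/2}+2n\rho^{-1/2}\le4n\rho^{-1/2}$. Moreover, $f_{c'}=f_c$ and $\|c'\|_2\le\|c\|_2$. Let $c^b$ be the restriction of $c'$ to the tubes which have a parent and meet $X_b$. Only $R^{O(1)}$ tubes with $|\omega'|\le2$ meet $Q'$, so (i) follows from \eqref{truncate} at the two scales.

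If $T$ is a parent of $T'$ and $x=(y,t)\in2T'$, then
\begin{equation}\label{child}
|w_T(x)-w_T(a',t')|=|w_{T'}(x)+2(t-t')(\omega_T-\omega')|\le3L\rho^{1/2}.
\end{equation}
Hence $2T'\subset2T$. On $2T'$ we therefore have $\|DP\|\le\Lambda$ and
\[
|DP\,v(\omega')|\le\Lambda^2r^{-1/2}+4n\Lambda\rho^{-1/2}\le\Lambda^2\rho^{-1/2},
\]
so $T'$ is tangent. By \eqref{slowP} at scale $\rho$, it meets at most $\Lambda^{O(1)}$ of the sets $X_b$. This proves (ii).

For (iii) we may assume that $j\ge1$, although the argument also applies trivially when $j=0$. We claim that, for each $b$ and $\omega'$,
\begin{equation}\label{equi}
\sum_{T':\,\omega_{T'}=\omega'}|c^b_{T'}|^2\lesssim\Lambda^{O(1)}H^{-j/2}\sum_{T:\,|\omega_T-\omega'|\le2n\rho^{-1/2}}|c_T|^2+\RD\|c\|_2^2.
\end{equation}
Summing over $|\omega'|\le2$ gives the first bound in (iii). The second follows because the sum on the right involves $O(H^{(n-1)/2})$ frequencies, and so is $O(\rho^{-(n-1)/2}\|c\|_*^2)$.

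To prove \eqref{equi}, tile $\R^{n-1}$ by cubes $U$ of side $\Lambda^{-2n}r^{1/2}$. Given $U$, let $\cA$ be the set of $a'\in U$ with $c^b_{(a',\omega')}\ne0$. Let $g$ be the sum of $c_T\varphi_T$ over all parents $T$ of these tubes $(a',\omega')$, and put $h(y):=E(g\psi_{\omega'})(y,t')$. Each $T$ is used for at most $\Lambda^{O(1)}$ cubes $U$. In view of \eqref{sample}, it suffices to show that
\begin{equation}\label{sieve}
\rho^{(n-1)/2}\sum_{a'\in\cA}|h(a')|^2\lesssim\Lambda^{O(1)}H^{-j/2}\|g\|_2^2.
\end{equation}
Note that $U\times\{t'\}\subset2T$ for every $T$ occurring in $g$. Fix $a_0\in\cA$, and put $M:=D_yP(a_0,t')$ and $V:=(\ker M)^\perp\subset\R^{n-1}$.

\smallskip
\emph{Step 1: $M$ is non-degenerate.} The tube $(a_0,\omega')$ has a parent $T$ and contains a point $x\in X$. By \eqref{slowDP} and \eqref{child}, we have $\|DP(x)-DP(a_0,t')\|\lesssim\Lambda^2H^{-1/2}$. So, by \eqref{singular}, the singular values of $DP(a_0,t')$ are at least $\Lambda^{2-n}/2$. The last column of this matrix is $2M\omega_T+DP(a_0,t')v(\omega_T)$. Thus, for unit vectors $e\in\R^j$,
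\[
\tfrac12\Lambda^{2-n}\le|e^{\top}DP(a_0,t')|\le5|e^{\top}M|+\Lambda^2r^{-1/2}.
\]
It follows that $\dim V=j$ and
\begin{equation}\label{M}
|\pi_Vy|\le\Lambda^n|My|\qquad\text{for all }y\in\R^{n-1}.
\end{equation}

\emph{Step 2: the spectrum of $h$ is thin along $V$.} Let $T_1$ and $T_2$ occur in $g$. Subtracting the second inequalities in \eqref{tangent} for these two tubes at $(a_0,t')$ gives $|M(\omega_{T_1}-\omega_{T_2})|\le\Lambda^2r^{-1/2}$. By \eqref{M}, the support of $g\psi_{\omega'}$ lies in a box $\Pi$ with $j$ sides of length $\sim\Lambda^{n+2}r^{-1/2}$ parallel to $V$, and with its other sides of length $\sim\rho^{-1/2}$ parallel to $V^\perp$. Hence $h=h*\eta$, where
\[
\|\eta\|_1\lesssim1,\qquad|\eta(y)|\lesssim|\Pi|\big(1+\rho^{-1/2}|\pi_{V^\perp}y|\big)^{-n}.
\]

\emph{Step 3: $\cA$ is thin along $V$.} For $a'\in\cA$, the tube $(a',\omega')$ is tangent and meets $X_b$, so $|P(a',t')-b|\lesssim\Lambda^2\rho^{1/2}$ by \eqref{slowP}. On $U\times\{t'\}$ we have $\|D_yP-M\|\lesssim\Lambda^{1-2n}$ by \eqref{slowDP}. For $a',a''\in\cA$, it follows that
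\[
|M(a'-a'')|\lesssim\Lambda^2\rho^{1/2}+\Lambda^{1-2n}|a'-a''|.
\]
Applying \eqref{M} and absorbing the last term, we obtain
\[
|a'-a''|\lesssim\Lambda^{n+2}\rho^{1/2}+|\pi_{V^\perp}(a'-a'')|.
\]
As $\cA$ is $\rho^{1/2}$-separated, at most $\Lambda^{O(1)}$ of its points project into any one ball of radius $\rho^{1/2}$ in $V^\perp$.

\smallskip
By Steps 2 and 3, $\sum_{a'\in\cA}|\eta(a'-y)|\lesssim\Lambda^{O(1)}|\Pi|$ for every $y$. Cauchy--Schwarz and Plancherel's theorem now give
\[
\sum_{a'\in\cA}|h(a')|^2\lesssim\int|h(y)|^2\sum_{a'\in\cA}|\eta(a'-y)|\,\ud y\lesssim\Lambda^{O(1)}|\Pi|\,\|g\|_2^2.
\]
Since $\rho^{(n-1)/2}|\Pi|\lesssim\Lambda^{O(1)}H^{-j/2}$, this is \eqref{sieve}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{The exponents}
For $k\le m\le n$, put
\[
\kappa_m:=\frac12\Big(1-\frac{(n+k-1)(n+k-2)}{(n+m-1)(n+m-2)}\Big),\qquad
\frac1{\alpha_m}:=m-(m-1)\kappa_m,
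\]
and $\gamma_m:=\alpha_m\kappa_m$. Then $0=\kappa_k<\dots<\kappa_n<1/2$ and $0\le\gamma_m<\alpha_m<1$. Directly from the definitions,
\begin{equation}\label{cellid}
m(\alpha_m-\gamma_m)=1-\gamma_m.
\end{equation}
For $m>k$ we have $(n+m-1)\kappa_m=1+(n+m-3)\kappa_{m-1}$, which rearranges to
\begin{equation}\label{tangid}
\frac1{\alpha_m}-\frac1{\alpha_{m-1}}=\frac12+\frac{n-m+1}2(\kappa_m-\kappa_{m-1}).
\end{equation}
Finally,
\begin{equation}\label{final}
\frac2{1-\alpha_n}=2+\frac{8(2n-1)}{(2n-1)(2n-2)+(n+k-1)(n+k-2)}=p_n(k).
\end{equation}

Fix an integer $d$ with $2C_n^2d^{-\eps}\le1/2$, where $C_n$ is the constant in Theorem~\ref{GKthm}. Put $A_{k-1}:=1$ and $A_m:=A_{m-1}\log R/\log H_m$. By \eqref{parameters}, these numbers do not depend on $R$ or $K$.

\subsection{The induction}

\begin{proposition}\label{induction}
Let $k\le m\le n$, and let $(Q,P,I,X)$ be an $m$-dimensional patch at scale $r\in[R^{\eps/2},R]$. There are families $\cV_x$, for $x\in X$, with $\#\cV_x\le A_m\log r/\log R$, such that
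\begin{equation}\label{claim}
\sum_{x\in X_\Omega}|u_c(x)|^2\le R^{(n+m)\eps}(r\#X)^\eps\big(r^{-\frac{n-m}2}\#X\big)^{\alpha_m}\|c\|_2^{2(1-\gamma_m)}\|c\|_*^{2\gamma_m}
\end{equation}
for every $\Omega\subseteq B^{n-1}$ and every tangent sequence $c$ lying over $\Omega$.
\end{proposition}

\begin{proof}
Write $j=n-m$, and drop the subscript $m$ from $\alpha$, $\gamma$, $\Lambda$ and $H$. Let $\fB$ denote the right-hand side of \eqref{claim}. We may assume that $X\ne\emptyset$, so that
\begin{equation}\label{lower}
\fB\gtrsim R^{(n+m)\eps}r^{-n/2}\|c\|_2^2.
\end{equation}
We induct first on $m$, then on the least integer $l\ge0$ with $r\le R^\eps H^l$, and then on $\#X$. If $r\le R^\eps$, then \eqref{claim} follows from \eqref{energy} and \eqref{lower}, with $\cV_x=\emptyset$.

Suppose that $r>R^\eps$. Put $\rho:=r/H$ and $s:=Lr^{1/2}\le\rho$, and apply Lemma~\ref{partition}. All the subsets and patches constructed below depend only on $(Q,P,I,X)$, and not on $c$ or $\Omega$.

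\medskip
\noindent\textbf{The cells.}
Each cell $O$ has fewer points than $X$, and we attach to its points the families which the induction hypothesis provides for $(Q,P,I,O)$. Let $c^O$ be the restriction of $c$ to the tubes meeting $O$. Then $u_c=u_{c^O}$ on $O$ and $\|c^O\|_*\le\|c\|_*$. By Lemma~\ref{partition}(ii), $\sum_O\|c^O\|_2^2\le(d+1)\|c\|_2^2$. H\"older's inequality and \eqref{cellid} give
\begin{align*}
\sum_O(\#O)^{\alpha+\eps}\|c^O\|_2^{2(1-\gamma)}
&\le(C_nd^{-m}\#X)^{\alpha+\eps-\gamma}(\#X)^\gamma\big((d+1)\|c\|_2^2\big)^{1-\gamma}\\
&\le2C_n^2d^{-\eps}(\#X)^{\alpha+\eps}\|c\|_2^{2(1-\gamma)}.
\end{align*}
By the choice of $d$, the cells contribute at most $\fB/2$ to \eqref{claim}.

\medskip
\noindent\textbf{The wall.}
Fix a wall piece $W$, with its polynomial $q$ and index $i$. A tube meeting $W$ is \emph{long} if it contains $d+1$ points of $W$ whose times are $\rho$-separated, and \emph{short} otherwise. Let $c^{\mathrm{lo}}$ and $c^{\mathrm{sh}}$ be the restrictions of $c$ to the long and the short tubes. Then $u_c=u_{c^{\mathrm{lo}}}+u_{c^{\mathrm{sh}}}$ on $W$.

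Each of the two terms will supply a family of subspaces at each $x\in W$, and we let $\cV_x$ be the union of the two. Enlarging the families can only shrink $W_\Omega$, so both of the estimates below remain valid.

\medskip
\noindent\textbf{Long tubes.}
The quadruple $(Q,(P,q),I\cup\{i\},W)$ is an $(m-1)$-dimensional patch at scale $r$. Indeed, on $W$ we have $|(P,q)|\le(\Lambda+O(L))r^{1/2}\le\Lambda_{m-1}r^{1/2}$. Since $q$ is independent of the variables indexed by $I$, the new minor is $\pm J\partial_iq$.

Let $T$ be long with $c_T\ne0$. Every segment of $2T$ parallel to the axis passes within $3s$ of the $d+1$ points, at their respective times. Thus $|q|\lesssim s$ at $d+1$ points of the segment with $\rho$-separated times. By Lagrange interpolation,
\[
|q|\lesssim H^ds\qquad\text{on }2T.
\]
Markov's inequality gives $|\nabla q|\lesssim H^d$ and $|v(\omega_T)\cdot\nabla q|\lesssim H^dLr^{-1/2}$ on $2T$. As $\Lambda_{m-1}=H^{d+1}$, the tube $T$ is tangent to the new patch.

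If $m=k$, then Lemma~\ref{vanish} supplies one subspace at each point, and $u_{c^{\mathrm{lo}}}$ vanishes on $W_\Omega$. If $m>k$, then the induction hypothesis in dimension $m-1$ supplies at most $A_{m-1}$ subspaces at each point. Put
\[
\theta:=\alpha/\alpha_{m-1},\qquad\beta:=\alpha(\kappa_m-\kappa_{m-1})>0.
\]
Then $\theta\gamma_{m-1}=\gamma-\beta$, and multiplying \eqref{tangid} by $\alpha$ gives
\begin{equation}\label{balance}
1-\theta-\tfrac12\alpha=\tfrac12(j+1)\beta.
\end{equation}
In particular, $0<\theta<1$. Take the geometric mean of \eqref{claim} in dimension $m-1$ and \eqref{energy}, with weights $\theta$ and $1-\theta$. This bounds $\sum_{x\in W_\Omega}|u_{c^{\mathrm{lo}}}(x)|^2$ by a constant times
\[
R^{(n+m-1)\eps}(r\#X)^\eps\,r^{1-\theta-\alpha/2}\big(r^{-j/2}\#X\big)^\alpha\|c^{\mathrm{lo}}\|_2^{2(1-\gamma+\beta)}\|c\|_*^{2(\gamma-\beta)}.
\]
Lemma~\ref{directions}, applied to the new patch, gives
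\[
\|c^{\mathrm{lo}}\|_2^{2\beta}\lesssim\Lambda_{m-1}^{O(1)}r^{-(j+1)\beta/2}\|c\|_*^{2\beta}.
\]
The extra powers of $r$ cancel by \eqref{balance}, and we conclude that
\begin{equation}\label{long}
\sum_{x\in W_\Omega}|u_{c^{\mathrm{lo}}}(x)|^2\lesssim\Lambda_{m-1}^{O(1)}R^{-\eps}\fB\le R^{-\eps/2}\fB.
\end{equation}

\medskip
\noindent\textbf{Short tubes.}
Cover $Q$ by boundedly overlapping $\rho$-cubes $Q'\subset Q$, and partition $W$ into sets $W_{Q'}\subset Q'$. If $T$ is short, then the times of $T\cap W$ lie in at most $d$ intervals of length $2\rho$. Since $s\le\rho$, a short tube with $c_T\neq0$ meets only $O(1)$ of the sets $W_{Q'}$.

For each $Q'$, apply Lemma~\ref{scale} to the patch $(Q,P,I,W_{Q'})$ and to the restriction of $c^{\mathrm{sh}}$ to the tubes meeting $W_{Q'}$. Altogether, this partitions $W$ into sets $Y$, each belonging to an $m$-dimensional patch at scale $\rho\ge R^{\eps/2}$. It also provides tangent sequences $c^Y$ lying over $\Omega$, with $u_{c^{\mathrm{sh}}}=u_{c^Y}+\RD\|c\|_2$ on $Y$, such that
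\[
\sum_Y\|c^Y\|_2^2\lesssim\Lambda^{O(1)}\|c\|_2^2
\]
and such that the bounds of Lemma~\ref{scale}(iii) hold for each $c^Y$. By H\"older's inequality,
\begin{align*}
\sum_Y(\#Y)^\alpha\|c^Y\|_2^{2(1-\gamma)}\|c^Y\|_*^{2\gamma}
&\le(\#X)^\alpha\Big(\sum_Y\|c^Y\|_2^2\Big)^{1-\alpha}\max_Y\|c^Y\|_2^{2(\alpha-\gamma)}\|c^Y\|_*^{2\gamma}\\
&\lesssim\Lambda^{O(1)}H^{-j\alpha/2}(\#X)^\alpha\|c\|_2^{2(1-\gamma)}\|c\|_*^{2\gamma}.
\end{align*}
Now apply the induction hypothesis at scale $\rho$ to each $Y$. It supplies at most $A_m\log\rho/\log R$ subspaces at each point. We have $H^{-j\alpha/2}\rho^{-j\alpha/2}=r^{-j\alpha/2}$ and $\rho^\eps=H^{-\eps}r^\eps$, and the rapidly decaying terms are absorbed using \eqref{lower}. Hence
\begin{equation}\label{short}
\sum_{x\in W_\Omega}|u_{c^{\mathrm{sh}}}(x)|^2\lesssim\Lambda^{O(1)}H^{-\eps}\fB\le H^{-\eps/2}\fB.
\end{equation}

\medskip
\noindent\textbf{Closing the induction.}
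At a point of the wall,
\[
\#\cV_x\le A_{m-1}+A_m\frac{\log\rho}{\log R}=A_m\frac{\log r}{\log R}.
\]
There are $O(\log R)$ wall pieces. By \eqref{long} and \eqref{short}, the left-hand side of \eqref{claim} is at most
\[
\tfrac12\fB+O(\log R)\big(R^{-\eps/2}+H^{-\eps/2}\big)\fB.
\]
The implicit constant depends only on $n$ and $\eps$, so this is at most $\fB$ for large $R$.
\end{proof}

\subsection{Conclusion}
It remains to deduce Theorem~\ref{linear}. This is trivial if $R$ is bounded in terms of $n$, $\eps$ and $K$. Otherwise, let $Q$ be an $R$-cube containing $B_R$, and regard $X$ as an $n$-dimensional patch at scale $R$, to which every tube is tangent.

If $f$ is supported in $\Omega$, then $c_T:=\langle f,\varphi_T\rangle$ lies over $\Omega$ and $f_c=f$. By \eqref{parseval}, $\|c\|_2\lesssim\|c\|_*\lesssim\|f\|_\infty$. Since $\#X\lesssim R^n$, Proposition~\ref{induction} and \eqref{truncate} give
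\[
\sum_{x\in X_\Omega}|Ef(x)|^2\lesssim R^{(3n+1)\eps}(\#X)^{\alpha_n}\|f\|_\infty^2,
\]
with $\#\cV_x\le A_n$. By \eqref{final}, $\alpha_n=1-2/p_n(k)$. After renaming $\eps$, this proves Theorem~\ref{linear}, and with it Theorems~\ref{main} and~\ref{asymptotic}.\qed

\section{Final remarks}\label{remarks}

\begin{remark}
The same induction runs with $\alpha_m=2/(m+k)$ and $\gamma_m=0$. The cells require only that $m\alpha_m\ge1$, and \eqref{balance} holds with $\beta=0$. Lemma~\ref{directions}, and hence all the semialgebraic geometry, is then unnecessary. The outcome is Guth's theorem \cite{Guth18}, namely \eqref{BL} with $\|f\|_2$ on the right-hand side for $p\ge2+\frac4{n+k-2}$.
\end{remark}

\begin{remark}
The definiteness of the form $|\xi|^2$ is used in the proof of Lemma~\ref{scale}, where Steps 2 and 3 concern the same subspace $V$. For an indefinite form, the two steps would produce different subspaces, which could be orthogonal.
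\end{remark}

\begin{remark}
Lemma~\ref{directions} uses tangency at the current scale only. The slightly larger range of Hickman and Zahl \cite{HZ} comes from using the earlier scales as well, through the nested polynomial Wolff axioms. That refinement is not proved here.
\end{remark}

\end{document}
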